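\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,enumerate}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Es}{\mathcal{E}_{\mathrm{S}}}
\newcommand{\Et}{\mathcal{E}_{\mathrm{T}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cy}[1]{\langle #1\rangle_{\mathrm{c}}}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}
\title{The Delay Limit of Dense Energy Harvesting Sensor Networks with Sensing and Transmission Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ energy harvesting (EH) sensors that report a common status to a sink. Each has a finite battery, Markov-modulated energy arrivals and an unreliable channel, and pays separately for sensing and for transmission. We determine how fresh such a network can keep the sink. With the total rate of harvesting events normalized to one, and under a non-degeneracy condition, the minimum average age of information is
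\[
\frac{\tau}{2}\Big[1+a_1(\gamma/N)^{2/3}+o(N^{-2/3})\Big].
\]
Here $-a_1=-2.338\ldots$ is the first zero of the Airy function, and $\tau$ and $\gamma$ come from a finite problem for one sensor. The converse covers every causal policy, including those that observe all batteries. A distributed protocol, in which no battery level is ever reported, attains both terms. We also find the exact asymptotic tradeoff between the mean and the jitter of the update cycle. Finally, the sensing cost changes the scaling law: in a basic model where any positive sensing cost forces a gap of order $N^{-2/3}$, free sensing allows a gap of $N^{-2+o(1)}$.
\end{abstract}

\begin{IEEEkeywords}
Energy harvesting, age of information, sensing cost, finite battery, distributed scheduling.
\end{IEEEkeywords}

\section{Introduction}

\textbf{Background:} A sensor that lives on ambient energy cannot report at will, so random energy arrivals translate into delay at the sink. Liu, Zhou, Durrani, Mehrpouyan and Blostein~\cite{Liu} showed that this delay depends on the cost of sensing as well as the cost of transmission. They introduced two metrics, the update age and the update cycle, and evaluated them for one sensor with an effectively unlimited battery under one protocol. The age of information~\cite{Kaul} combines the two effects. The natural next question is how small the delay of a whole \emph{network} of such sensors can be, over \emph{all} protocols.

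\textbf{Design Challenges:} For one sensor that pays only for transmission, age-optimal policies are known for infinite batteries~\cite{Yates,Wu,Feng} and for finite batteries with Poisson arrivals and an error-free channel~\cite{Arafa,Bacinoglu}. Separate sensing and transmission costs have been optimized for one sensor under average resource constraints~\cite{Gong,Banerjee}. Many-sensor studies such as~\cite{Hatami,Ngo} give each sensor its own source.

Sensors that share a source are coupled much more tightly, since an update by one lowers the value of an update by any other. The closest earlier models are the activation problem for redundant rechargeable sensors~\cite{Kar}, where the objective is coverage, and the correlated-age problem of~\cite{Xu}, which is treated by learning. To the best of our knowledge, the minimum age of such a network has not been characterized.

The state space grows exponentially with $N$, and the sensors face conflicting demands. If they act as soon as they are charged, the updates arrive in a nearly Poisson stream, which has twice the age of a periodic stream of the same rate. If they wait for their turn, their batteries overflow. Moreover, no sensor knows how many others are waiting.

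\textbf{Paper Contributions:} We solve the problem to second order in $N$, for each fixed battery size. Our contributions are the following.
\begin{itemize}
\item We determine the limiting minimum age and, under a non-degeneracy condition, the exact $N^{-2/3}$ correction. The model allows arbitrary finite-state Markov energy arrivals and state-dependent outage. Both constants are explicit in two important cases.
\item We give a distributed protocol that attains both terms. To this order, knowledge of the other batteries has no value.
\item We show that the sensing cost can change the exponent, and we find the exact tradeoff between the frequency and the regularity of updates.
\end{itemize}

Several ingredients have precedents. The balance between a quadratic control cost and a linear holding cost underlies the energy-delay law of~\cite{Berry}. Its cube-root scaling and the associated Airy-type Brownian control problem are known from dynamic pricing of a single queue~\cite{Kim}; see also~\cite{Qu}. We use the logarithmic transformation between control and eigenvalue problems~\cite{Holland}, the heavy-traffic principle of keeping backlog in the cheapest class~\cite{Harrison}, ordering by time stamps~\cite{Molle}, and selection by local timers~\cite{Bletsas}. The main work here is to reduce the $N$-battery problem to one dimension for \emph{every} policy, and to control that dimension without observing it.

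\textbf{Notations:} $\E$ denotes expectation and $x^+=\max(x,0)$. $\Ai$ is the Airy function and $-a_1$ is its largest zero. Throughout, $\eps=N^{-1/3}$. The positive constants $c$ and $C$ may change from line to line. They, and the constants in $O(\cdot)$, do not depend on $N$.

\section{System Model}

\subsection{Energy Arrivals and Operations}

Time is continuous. Each sensor experiences \emph{harvesting events} at Poisson rate $1/N$. This only fixes the unit of time. At an event, the sensor's environment $e$ takes one step of a finite irreducible Markov chain with kernel $P$. On entering $e'$, the sensor receives $j(e')\in\{0,1,2,\dots\}$ energy quanta, where $j\not\equiv0$. The sensors harvest independently. A battery holds $B$ quanta, and any excess is lost. Since amounts above $B$ are equivalent, the model includes i.i.d.\ energy packets with an arbitrary distribution.

The state of a sensor is $s=(e,x,\sigma)$, where $x$ is the battery level and $\sigma\in\{0,1\}$ indicates an undelivered sample. There are three instantaneous operations.
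\begin{itemize}
\item \emph{Sense:} spend $\Es$ quanta and store a sample of the current status. An earlier sample is dropped first.
\item \emph{Transmit:} spend $\Et$ quanta. The attempt fails with probability $q(e)<1$, independently of the past. The first success of a sample is an \emph{update}, which the sink acknowledges at once.
\item \emph{Drop:} discard the sample at no cost.
\end{itemize}
Except in Theorem~\ref{th:free}, $\Es$ and $\Et$ are positive integers with $\Es+\Et\le B$. A \emph{policy} is any causal, possibly randomized, choice of affordable operations. It may depend on the entire past of all sensors.

\subsection{The Single-Sensor Rule}

We first ask how many updates one sensor can produce per harvesting event, if timing is irrelevant and no sample is kept until the next event. Write
\[
\mathcal{P}h(e,x,\sigma)=\sum_{e'}P(e,e')\,h\big(e',\min\{B,x+j(e')\},\sigma\big).
\]

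\begin{lemma}\label{lem:dp}
There are $R>0$ and a function $h$ such that, with $q=q(e)$ and unaffordable options omitted,
\begin{equation}\label{eq:dp}
\begin{aligned}
h(e,x,0)&=\max\big\{\mathcal{P}h(e,x,0)-R,\ h(e,x-\Es,1)\big\},\\
h(e,x,1)&=\max\big\{h(e,x,0),\ (1-q)\big(1+h(e,x-\Et,0)\big)+q\,h(e,x-\Et,1)\big\}.
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
See Appendix A.
\end{proof}

The four options are to wait, sense, drop and transmit. Fix a maximizer in each state, and call this choice the \emph{rule}. A state is \emph{resting} if the rule waits there, and \emph{ready} otherwise. Every operation lowers $2x+\sigma$, so the rule leads from any state to a resting state in a bounded number of operations. We call this sequence a \emph{session}. Let $y(s)$ be the expected number of updates in a session from $s$.

An event followed by a session defines a Markov kernel $Q$ on the resting states. \emph{We assume throughout that $Q$ has a single recurrent class.} This is automatic if some event can fill an empty battery. Let $\pi$ be the stationary law of $Q$, and let $Z$ be the number of updates in one step of $Q$ started from $\pi$. Averaging \eqref{eq:dp} gives $\E Z=R$.

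Next, let
\[
g(s)=h(s)-\mathcal{P}h(s)+R ,
\]
which measures the loss from waiting in state $s$. It vanishes in resting states and is nonnegative whenever $\sigma=0$. Let $\mathcal{A}$ be the set of states with $\sigma=0$ and $y>0$ that the stationary session visits with positive probability. It is nonempty because $R>0$. Our constants are
\begin{equation}\label{eq:constants}
\tau=\frac1R,\qquad v=\E Z^2,\qquad w=\min_{s\in\mathcal{A}}\frac{g(s)}{y(s)},\qquad \gamma=vw\tau^2 .
\end{equation}
Thus $v$ measures the variability of the supply of updates, and $w$ is the lowest cost of keeping one update in reserve. We call the model \emph{non-degenerate} if every maximum in \eqref{eq:dp} has a unique maximizer. In that case $\gamma>0$.

\subsection{Proposed Distributed Protocol}

Fix a minimizer $s^*$ in \eqref{eq:constants}. A session has \emph{class} 0 until it visits $s^*$, and class 1 from then on. Write $Z=Z_0+Z_1$ accordingly, and let
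\[
\mu=\E Z_1=y(s^*)\Pr\{\text{the session visits }s^*\}>0 .
\]
A \emph{profile} is a function $\psi(z)=(z(M-z))^{50}\psi_0(z)$ on an interval $[0,M]$, with $\psi_0$ smooth and positive on $[0,M]$ and $\int\psi^2=1$. Given a profile, put
\[
b=v\psi'/\psi,\qquad \eta=\eps^{1/10},\qquad D=\frac{M-2\eta}{\eps\mu}.
\]
Each sensor completes a session at time $0$, and the first round is announced for time $\tau$. The network then operates as follows.
\begin{enumerate}
\item At each of its harvesting events, a sensor opens a new session, which replaces any unfinished one. It records the current time as the \emph{stamp} of the session.
\item At the announced time, a \emph{round} begins. The ready sensor that is first in the lexicographic order of (class, stamp) senses, and follows the rule until that sample is delivered or dropped. This step is repeated until an update occurs, which we call \emph{scheduled}. If no ready sensor is left, the round is \emph{idle} and resumes at the next event.
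\item Packets carry their class and stamp. Let $\theta(t)$ be the largest stamp of a class-1 update received so far, initially $0$, and let $\ell(t)=\min\{D,t-\theta(t)\}$. When acknowledging a scheduled update at time $t$, the sink announces the next round for time
\begin{equation}\label{eq:gap}
t+\tau+\tau^2\eps\,b\big(\eta+\eps\mu\ell(t)\big).
\end{equation}
\item A session whose stamp reaches age $D$ is completed at once. Its updates are \emph{unscheduled} and do not move the announced time.
\end{enumerate}

The order in Step 2 is obtained with local backoff timers that increase with (class, stamp) and are cancelled by the acknowledgment. We neglect the time and energy spent on timers and acknowledgments. A sensor thus uses only its own state and the sink's broadcasts. The lag $\ell$ turns out to be an accurate estimate of the network's hidden reserve.

\section{Delay-Related Metrics}

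\begin{definition}[Update age and update cycle~\cite{Liu}]
\textnormal{The update age is the time from the sensing of a sample to its delivery. An update cycle is the time between consecutive updates. A policy has \emph{window} $W$ if it discards each sample on delivery, or at the latest at age $W$.}
\end{definition}

The updates cut $[0,T]$ into $n_T$ cycles $X_1,X_2,\dots$, where the last, incomplete, one is included. We define the \emph{mean cycle} and the \emph{jitter} by
\[
\bar X=\limsup_{T\to\infty}\frac{T}{\E n_T},\qquad
\bar S=\limsup_{T\to\infty}\frac{\E\sum_k(X_k-\tau)^2}{\E n_T}.
\]

\begin{definition}[Age of information~\cite{Kaul}]
\textnormal{The age $\Delta(t)$ is the time since the freshest delivered sample was sensed, with $\Delta(0)=0$. Let $\bar\Delta=\limsup_{T}T^{-1}\E\int_0^T\Delta(t)\,dt$, and let $\Delta_N^*$ be the infimum of $\bar\Delta$ over all policies.}
\end{definition}

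For a process $Y(t)$ and for quantities $Y_k$ indexed by cycles, write
\[
\av{Y}=\frac1T\,\E\int_0^TY(t)\,dt,\qquad \cy{Y_k}=\frac1T\,\E\sum_kY_k .
\]
We always let $T\to\infty$ before $N\to\infty$, and omit terms that vanish in the first limit. Let $A(t)$ be the time since the last update, and let $\delta=R-\cy{1}$ be the deficit in update rate. Expanding $X_k^2/2$ around $\tau$ gives
\begin{equation}\label{eq:age}
\av{A}=\frac\tau2+\frac{\tau^2}{2}\,\delta+\frac12\cy{(X_k-\tau)^2}.
\end{equation}
We always have $\Delta\ge A$, with equality if every update age is zero. This is the case for the proposed protocol.

\section{Age of Information}

\subsection{General Energy Arrival Process}

\begin{theorem}\label{th:general}
We have $\Delta_N^*\ge\tau/2-O(1/N)$. With suitable profiles, the proposed protocol achieves
\[
\bar\Delta\le\frac\tau2\Big[1+a_1(\gamma/N)^{2/3}+o(N^{-2/3})\Big].
\]
In particular, $\Delta_N^*\to\tau/2$.
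\end{theorem}

\begin{theorem}\label{th:sharp}
If the model is non-degenerate, then
\begin{equation}\label{eq:main}
\Delta_N^*=\frac\tau2\Big[1+a_1(\gamma/N)^{2/3}+o(N^{-2/3})\Big].
\end{equation}
\end{theorem}
\begin{proof}[Proofs]
See Appendix E.
\end{proof}

\subsection{Two Explicit Cases}

In this subsection the outage probability $q$ is constant.

\begin{corollary}\label{cor:poisson}
Suppose that each event brings one quantum, $0<q<1$, and $B=\Es+m\Et$ for an integer $m\ge1$. Then the model is non-degenerate, and \eqref{eq:main} holds with
\[
\tau=\frac{\Es}{1-q^m}+\frac{\Et}{1-q},\qquad \gamma=\frac1{1-q^m}.
\]
\end{corollary}

\begin{corollary}\label{cor:oneshot}
Suppose that $B=\Es+\Et$, and that the packet sizes are i.i.d.\ with any distribution that gives positive probability to one quantum. Let $T_0$ be the expected number of events needed to fill an empty battery. Then the model is non-degenerate, and \eqref{eq:main} holds with
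\[
\tau=\frac{T_0}{1-q},\qquad \gamma=\frac1{1-q}.
\]
\end{corollary}
\begin{proof}[Proofs]
See Appendix F.
\end{proof}

\subsection{Effect of the Sensing Cost}

\begin{theorem}\label{th:free}
Suppose that each event brings one quantum, $q$ is constant, $\Et=1$, $B\ge3$ and $\Es=0$. With $\tau=1/(1-q)$,
\[
\frac\tau2\le\Delta_N^*\le\frac\tau2+O\big(N^{-2}\log^4N\big).
\]
\end{theorem}
\begin{proof}
See Appendix G.
\end{proof}

\begin{remark}
\textnormal{These results have two consequences for design.
\begin{enumerate}[i)]
\item Take $\Et=1$ in Corollary~\ref{cor:poisson}. Any positive sensing cost gives a gap of exact order $N^{-2/3}$, however large the fixed battery is, in contrast with Theorem~\ref{th:free}. A paid sample is best taken with a full battery, which affords the most retransmissions. The reserve must therefore be kept in full batteries, where it causes overflow.
\item In Corollary~\ref{cor:oneshot}, the relative correction does not depend on the distribution of the harvested energy.
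\end{enumerate}}
\end{remark}

\section{Update Cycle}

A larger reserve makes the updates more regular, but wastes more energy. The next theorem gives the exact rate of exchange.

\begin{theorem}\label{th:tradeoff}
Let the model be non-degenerate, and fix $c_1,c_2,W>0$. Consider the requirements
\begin{equation}\label{eq:req}
\bar X\le\tau\big(1+c_1N^{-2/3}\big),\qquad \bar S\le\tau^2c_2N^{-2/3}.
\end{equation}
If $c_1^2c_2>\frac4{27}a_1^3\gamma^2$, the proposed protocol meets \eqref{eq:req} for all large $N$, with zero update age. If $c_1^2c_2<\frac4{27}a_1^3\gamma^2$, then for all large $N$ no policy with window $W$ meets \eqref{eq:req}.
\end{theorem}
\begin{proof}
See Appendix E.
\end{proof}

\begin{remark}
\textnormal{For one sensor, a longer window shortens the update cycle at the price of a larger update age~\cite{Liu}. The boundary in Theorem~\ref{th:tradeoff} does not depend on $W$. In a dense network, a sensor is unlikely to harvest again while its sample is still useful, and the tradeoff that remains is between the mean and the jitter of the cycle.}
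\end{remark}

\section{Numerical Results}

We evaluate Corollary~\ref{cor:poisson} with the costs used in~\cite{Liu}. A quantum of $50\,\mu$J gives $\Es=5$ and $\Et=4$, and we take $q=0.9$. The entries below are values of the formulas, not simulation results.
\begin{center}
\begin{tabular}{l|cccc}
Battery size $B$ (quanta) & 9 & 21 & 45 & 105\\ \hline
Limiting age $\tau/2$ & 45.00 & 27.27 & 23.84 & 22.69\\
Coefficient $a_1\gamma^{2/3}$ & 10.85 & 4.76 & 3.11 & 2.46
\end{tabular}
\end{center}
The limiting age approaches $22.5$ exponentially fast in $B$. \textit{The coefficient of $N^{-2/3}$, in contrast, never falls below $a_1$.}

\section{Conclusions}

We have found the minimum age of a dense EH network with finite batteries and with sensing and transmission costs. In the non-degenerate case we have also found its exact second-order term, and a distributed protocol attains both terms. The results are asymptotic in $N$, and they assume independent harvesting and operations of negligible duration. Spatially correlated energy, and the exact order of the gap in general degenerate models, remain open.

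\section*{Appendix A: Proof of Lemma~\ref{lem:dp}}

Discount updates by a factor $\beta<1$ per event. The optimal value $V_\beta$ satisfies \eqref{eq:dp} with $\beta\mathcal{P}V_\beta$ in place of $\mathcal{P}h-R$, and $0\le V_\beta\le B/(1-\beta)$.

A full sensor can imitate any other, except for delivering a sample already held. Hence $V_\beta(e,x,\sigma)\le V_\beta(e,B,0)+1$. By dropping its sample and waiting, a sensor reaches any given state $(e',B,0)$ in a bounded expected number of events. Hence $V_\beta(s)\ge V_\beta(e',B,0)-C$.

The differences $V_\beta-V_\beta(s_0)$ are therefore bounded uniformly in $\beta$, for any fixed $s_0$. Along a subsequence $\beta\uparrow1$, let $h$ be their limit and let $R$ be the limit of $(1-\beta)V_\beta(s_0)$. Then \eqref{eq:dp} holds. Sensing and transmitting once whenever the battery is full gives a positive update rate, so $R>0$.

\section*{Appendix B: Two Basic Estimates}

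The \emph{gap} of an operation is the amount by which its value in \eqref{eq:dp} falls short of the maximum. Let $\Gamma\ge0$ be the expected sum of the gaps per unit time. Let $s_i(t)$ be the state of sensor $i$.

\begin{lemma}\label{lem:ledger}
For every policy with a window, $\delta=N^{-1}\av{\sum_ig(s_i)}+\Gamma$.
\end{lemma}
\begin{proof}
Consider $\sum_ih(s_i)$ plus the number of updates so far. An operation lowers its conditional mean by the gap. Harvesting gives it the drift $N^{-1}\sum_i(\mathcal{P}h-h)(s_i)=R-N^{-1}\sum_ig(s_i)$. The claim follows because $h$ is bounded.
\end{proof}

A harvesting event at a resting sensor is \emph{regular}. An event at a ready sensor, or an operation that differs from the rule, is a \emph{disturbance}. Let $\omega$ be the average rate of operations that differ from the rule, and let $r(t)$ be the number of ready sensors.

We draw sessions in advance. At time $0$, and after each event or disturbance at a sensor, we draw the channel outcomes of the session from its new state. Operations that follow the rule use these outcomes, and other operations use fresh ones. Unused outcomes are hidden from the policy, so the law of the system is unchanged. From now on, drifts refer to the filtration that includes the drawn sessions.

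Let $\hat s_i$ be the resting state at which the drawn session of sensor $i$ ends. Let $\xi$ be the empirical distribution of the $\hat s_i$ minus $\pi$, and put $\zeta=|\xi|+r/N$. We will use the following fact repeatedly:
\begin{equation}\label{eq:marks}
\parbox{0.86\textwidth}{for a bounded function $f$ of a session, the sum of $f$ over the sessions opened by events has drift $\E_\pi f+O(\zeta)$.}
\end{equation}
This remains true if we count only regular events at recurrent states of $Q$, because the transient states carry empirical mass $O(|\xi|)$.

\begin{lemma}\label{lem:mix}
For every policy with a window, $\av{|\xi|}\le C(N^{-1/2}+\av{r}/N+\omega)$. For the proposed protocol, $\limsup_{t}\E\zeta(t)^p\le C_pN^{-p/2}$ for every $p\ge2$.
\end{lemma}
\begin{proof}
Since $Q$ has one recurrent class, the eigenvalues of $Q-I$ on zero-sum vectors have negative real parts. By Lyapunov's matrix theorem, we may take $|\cdot|$ to be a Euclidean norm with $(\xi(Q-I),\xi)\le-c|\xi|^2$.

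Events occur at total rate one. They move $\xi$ by $O(1/N)$ and give it the drift $N^{-1}[\xi(Q-I)+O(r/N)]$. The function $V=(|\xi|^2+1/N)^{1/2}$ has gradient at most $1$ and Hessian at most $\sqrt N$. Also $|\xi|^2/V\ge V-N^{-1/2}$. So the drift of $V$ due to events is at most
\[
N^{-1}\big(-cV+Cr/N+CN^{-1/2}\big).
\]
An operation changes $V$ by $O(1/N)$, and only if it differs from the rule. Averaging gives the first claim.

For the protocol, $\omega=0$. Taylor's formula and Young's inequality give
\[
N\frac{d}{dt}\E V^p\le-c_p\E V^p+C_p\E(r/N)^p+C_pN^{-p/2}.
\]
By Step 4, $r(t)$ is at most the number of events in the last $D=O(N^{1/3})$ time units, which is Poisson. The second claim follows.
\end{proof}

\section*{Appendix C: The Converse}

Put $\alpha=v^2\tau^3/2$ and $\kappa(\lambda)=a_1\alpha^{1/3}(\lambda w)^{2/3}$. Define
\[
d(X)=\begin{cases}(X-\tau)^2/2,&X\le2\tau,\\ \tau(X-\tau)-\tau^2/2,&X>2\tau,\end{cases}
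\qquad J=\cy{d(X_k)} .
\]
With $u=X-\tau$, this function satisfies
\begin{equation}\label{eq:huber}
c\min(u^2,|u|)\le d(X)\le u^2/2,\qquad d(X)\ge pu-p^2/2\quad\text{for all }p\le\tau .
\end{equation}

\begin{lemma}\label{lem:converse}
Fix $W,\lambda>0$. Uniformly over policies with window $W$, we have $\delta\ge-C/N$. If the model is non-degenerate, we also have $\lambda\delta+J\ge(\kappa(\lambda)-o(1))\eps^2$.
\end{lemma}

\begin{proof}
\textbf{Step 1: A good policy nearly follows the rule.}
Samples are taken at average rate at most $B$, and each is held for time at most $W$. So the average number of sensors with $\sigma=1$ is at most $BW$. Since $g\ge0$ at all other sensors, Lemma~\ref{lem:ledger} gives $\delta\ge-C/N$.

Now let the model be non-degenerate. Then $g\ge c$ in ready states with $\sigma=0$, and every operation that differs from the rule has gap at least $c$. Hence $\delta\ge c(\av{r}/N+\omega)-C/N$. We may assume that $\lambda\delta+J\le\kappa(\lambda)\eps^2$. Together with Lemma~\ref{lem:mix}, this gives
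\begin{equation}\label{eq:apriori}
J=O(\eps^2),\qquad \omega=O(\eps^2),\qquad \av{\zeta}=O(\eps^{3/2}).
\end{equation}

\textbf{Step 2: The reserve is costly.}
Call a session \emph{clean} if it was opened by a regular event at a recurrent state and has not been disturbed. Let $K(t)$ be the number of updates still to come in the drawn clean sessions.

Given the history seen by the policy, a clean session in state $s$ contributes $y(s)$ to $K$ in expectation. If $\sigma=0$, then $wy(s)\le g(s)$ by \eqref{eq:constants}. Sensors with $\sigma=1$ contribute $O(1)$ on average. Lemma~\ref{lem:ledger} therefore gives
\begin{equation}\label{eq:hold}
\delta\ge w\av{K}/N-C/N .
\end{equation}

\textbf{Step 3: A one-dimensional identity.}
Let $z(t)=\eps(K(t)-RA(t))$, and let $z_k$ be its value just before the update that ends cycle $k$. We treat time $T$ as an update, so that $z(T)$ is bounded for fixed $N$. Let $\Phi$ have bounded derivatives of orders one to three.

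By \eqref{eq:marks}, the growth of $A$ and the opening of clean sessions together give $\Phi(z)$ the drift $\frac v2\eps^2\Phi''(z)+O(\eps\zeta+\eps^3)$. An update from a clean session moves $z$ by $\eps R(X_k-\tau)$. Other updates, and disturbances, cause additional moves of size $O(\eps)$. They occur at average rate $O(\omega+\av{\zeta})$, since a session yields at most $B$ updates. By \eqref{eq:apriori},
\[
\frac v2\eps^2\av{\Phi''(z)}+\cy{\Phi(z_k+\eps R(X_k-\tau))-\Phi(z_k)}=O(\eps^{5/2}).
\]
Linearizing the $k$th increment causes an error of at most $C\min(\eps^2u^2,\eps|u|)\le C\eps\,d(X_k)$, where $u=X_k-\tau$. With $p_k=-\eps R\Phi'(z_k)$, we obtain
\begin{equation}\label{eq:dynkin}
\cy{p_k(X_k-\tau)}=\frac v2\eps^2\av{\Phi''(z)}+O(\eps^{5/2}).
\end{equation}

Next let $f=(\Phi')^2$. We claim that
\begin{equation}\label{eq:riemann}
\cy{f(z_k)}=R\av{f(z)}+O(\eps).
\end{equation}
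Indeed, $|X-\tau|\le\eps+Cd(X)/\eps$, so replacing $f(z_k)$ by $RX_kf(z_k)$ costs $O(\eps)$. Cycles longer than $2\tau$ occupy a fraction $O(J)$ of the time. In any other cycle, $|z(t)-z_k|\le C\eps(1+n)$, where $n$ counts the events and disturbances in that cycle. These have bounded average rate, and \eqref{eq:riemann} follows.

Apply \eqref{eq:huber} with $p=p_k$, and combine \eqref{eq:hold}--\eqref{eq:riemann} with $\eps K\ge z^+$. This gives
\begin{equation}\label{eq:test}
\lambda\delta+J\ge\eps^2\Big\langle\frac v2\Phi''(z)-\frac{R^3}{2}\Phi'(z)^2+\lambda wz^+\Big\rangle-O(\eps^{5/2}).
\end{equation}

\textbf{Step 4: Choice of $\Phi$.}
Fix $z_0>0$ and let $\varphi(z)=\Ai\big((\lambda w/\alpha)^{1/3}(z+z_0)-a_1\big)$, which is positive for $z>-z_0$. Put $F=-v\tau^3\varphi'/\varphi$. Airy's equation gives
\[
\frac v2F'-\frac{R^3}{2}F^2+\lambda wz=-\alpha\frac{\varphi''}{\varphi}+\lambda wz=\kappa(\lambda)-\lambda wz_0 .
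\]
As $z\to\infty$, we have $F\to\infty$ and $F'\to0$. Choose a smooth function $\chi$ with $0\le\chi'\le1$ that equals the identity up to a large level and is eventually constant. Set $\Phi'=\chi(F)$ on $[-z_0/2,\infty)$, and extend it smoothly to a function that is constant far to the left.

The truncation does not increase $(\Phi')^2$. It changes $\Phi''$ by an arbitrarily small amount if the level is large. So the expression averaged in \eqref{eq:test} is at least $\kappa(\lambda)-2\lambda wz_0$ on $[-z_0/2,\infty)$, and it is bounded below everywhere.

For large $N$, the inequality $z<-z_0/2$ requires $A>2\tau$, which holds for a fraction $O(J)=o(1)$ of the time. Letting $N\to\infty$ and then $z_0\downarrow0$ completes the proof.
\end{proof}

\section*{Appendix D: Analysis of the Protocol}

In this appendix, $\delta$, $A$ and $X_k$ refer to scheduled updates only.

\begin{lemma}\label{lem:protocol}
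For a fixed profile, unscheduled updates have average rate $O(\eps^5)$, and
\[
\delta\le\eps^2\Big(w\int z\psi^2\,dz+o(1)\Big),\qquad
\frac12\cy{(X_k-\tau)^2}\le\eps^2\Big(\alpha\int(\psi')^2\,dz+o(1)\Big).
\]
\end{lemma}

\begin{proof}
Let $K$ now count the updates still to come in all drawn sessions, and let $K_0$ count those of class 0. Put $\rho(z)=\min(z,M-z)$. Then $|b|\le C/\rho$ and $|b'|\le C/\rho^2$, so every delay announced in \eqref{eq:gap} is $\tau+O(\eps/\eta)$.

\textbf{Step 1: A typical event.}
Put $H=\eps^{-5/4}$ and $\Lambda=\eps^{-2/3}$, so that $\sqrt H\ll\Lambda\ll D\ll H$. Let $G_t$ be the event that the following hold on $[t-H,t+H]$.
\begin{enumerate}[(a)]
\item $\zeta\le\eps^{4/3}$ throughout.
\item There are at most $\eps^{-1/8}$ disturbances.
\item Let $f$ be $1$, $Z_0$, $Z_1$, or the indicator of a visit to $s^*$. For every subinterval $I$, the sum of $f$ over the sessions opened in $I$ is within $\Lambda$ of $|I|\,\E_\pi f$.
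\end{enumerate}
For every $p$, we have $\limsup_t\Pr\{G_t^c\}=O(\eps^p)$. For (a), apply Lemma~\ref{lem:mix} at integer times, and note that $\zeta$ rises only at events, by $O(1/N)$. For (b), note that disturbances have intensity $r/N\le\eps^{4/3}$ until (a) fails. For (c), use \eqref{eq:marks}, (a) and the exponential maximal inequality for martingales with bounded jumps.

In Steps 2 and 3 we work on $G_t$.

\textbf{Step 2: The lag measures the reserve.}
While $K_0>0$, it is lowered by a scheduled update at least once in every $\tau+o(1)$ time units. By (c), it is fed at rate $R-\mu$, up to an error $\Lambda$. At time $t-H+D$ it is $O(D)$, because no session is older than $D$. Hence it reaches zero within a further time $O(D)$, and from then on $K_0=O(\Lambda)$.

A session leaves class 0, or ends, within $K_0+1$ rounds of its opening. So on $[t-H/2,t+H]$, the ready sensors of class 0 have stamps of age $O(\Lambda)$, and there are $O(\Lambda)$ of them.

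Consider a time $t'$ in this interval, and put $\theta'=t'-\ell(t')$. All sessions stamped before $\theta'$ have ended. If $\ell(t')=D$, this follows from Step 4 of the protocol. Otherwise, the session stamped $\theta'$ made a scheduled class-1 update, at which moment no older session was unfinished.

Sessions stamped after $\theta'$ have made no class-1 update. Those that are unfinished and in class 1 are still at $s^*$, because a class-1 sensor that starts acting remains first in the order until it delivers or rests. Using (b), (c) and $g(s^*)=wy(s^*)$, we get
\begin{equation}\label{eq:lag}
K=\mu\ell+O(\Lambda),\qquad \sum_ig(s_i)\le wK+O(\Lambda).
\end{equation}
It also follows that an unscheduled update requires $\ell=D$, and hence $K=\mu D+O(\Lambda)$. A round is idle only if $K=0$. By (c), it is idle for time $O(\Lambda)$, so $A=O(\Lambda)$.

\textbf{Step 3: Increment over a block.}
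Consider a subinterval of $[t,t+H]$ with total idle time $I_0$ and with $I_1$ unscheduled updates. By (b), (c) and $H\eps/\eta\ll\Lambda$, the change in $K$ over it is $RI_0-I_1+O(\Lambda)$.

Idleness and unscheduled updates cannot both occur in the block. Otherwise $K$ would change by $\mu D-O(\Lambda)$ over an interval that contains neither. If one of them occurs, compare each time with the nearest occurrence. In all cases, $K$ oscillates by $O(\Lambda)$ in the block, and $I_0,I_1=O(\Lambda)$.

Define $z_t=\min\{\eta+\eps K(t),M-\eta/2\}$. The cap is inactive on $G_t$ throughout the block. By \eqref{eq:lag}, every value of $b$ used in the block equals
\[
b(z_t)+O(\eps\Lambda/\eta^2)=b(z_t)+O(\eps^{2/15}).
\]
Hence the number of scheduled updates in the block is
\[
(H-I_0)\big(R-\eps b(z_t)+O(\eps^{17/15})\big)+O(1).
\]
The sessions opened in the block add $RH+\mathcal{M}_t+O(H\eps^{4/3})$ to $K$, where $\mathcal{M}_t$ is the compensated sum of their values of $Z$. With $h_0=\eps^2H=\eps^{3/4}$, we conclude that
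\begin{equation}\label{eq:block}
z_{t+H}-z_t=\eps\mathcal{M}_t+h_0\big(b(z_t)+O(\eps^{1/8})\big)+\Pi_t .
\end{equation}
Each term on the right is $O(\eps^{1/3})$. The term $\Pi_t$ collects the effects of $I_0$ and $I_1$. It is positive only if $z_t\le2\eta$, and negative only if $z_t\ge M-2\eta$.

\textbf{Step 4: The occupation law.}
Write $\mathcal{L}\Phi=\frac v2\Phi''+b\Phi'$. We use two kinds of test function: smooth $\Phi$ that are constant near $0$ and near $M$, and
\[
\Phi_0(z)=z^{-50}+(M-z)^{-50}.
\]
Both satisfy $|\Phi^{(n)}|\le C\rho^{-50-n}$ for $n\le3$. The term $\Pi_t$ does not affect the first kind, and it can only decrease $\Phi_0$.

Expand along \eqref{eq:block} without $\Pi_t$. On $G_t$, the increment is
\[
\eps\Phi'(z_t)\mathcal{M}_t+h_0b(z_t)\Phi'(z_t)+\tfrac12\eps^2\Phi''(z_t)\mathcal{M}_t^2+o(h_0)\rho(z_t)^{-52}.
\]
In particular, the cubic remainder is $O(\eps/\eta)\rho^{-52}=o(h_0)\rho^{-52}$. The variable $\mathcal{M}_t$ has conditional mean zero. By \eqref{eq:marks}, its predictable variation is $\int_t^{t+H}(v+O(\zeta))\,dt'$. All these quantities have second moments bounded by a power of $N$, so $G_t^c$ is negligible by the Cauchy--Schwarz inequality.

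Take expectations, and average over $t=H,2H,\dots$. Let $\nu_N$ be any limit point of the averaged laws of $z_t$. The increments telescope, so
\begin{equation}\label{eq:stationary}
\int\mathcal{L}\Phi\,d\nu_N\ge-o(1)\int\rho^{-52}d\nu_N-o(1).
\end{equation}
Near $0$ we have $b=50v/z+O(1)$, and similarly near $M$. Since $50\cdot51/2<50^2$, it follows that $\mathcal{L}\Phi_0\le C-c\rho^{-52}$. Hence
\begin{equation}\label{eq:moment}
\int\rho^{-52}\,d\nu_N\le C .
\end{equation}

Every weak limit $\nu$ of $\nu_N$ is therefore a probability measure on $(0,M)$. Applying \eqref{eq:stationary} to $\pm\Phi$ of the first kind gives $\int(\frac v2F'+bF)\,d\nu=0$ for all $F\in C_c^\infty(0,M)$. Thus $\nu'=2(\psi'/\psi)\nu$ in the sense of distributions, which forces $\nu=\psi^2dz$. By \eqref{eq:moment}, $b^2$ is uniformly integrable. Therefore
\begin{equation}\label{eq:limits}
\int z\,d\nu_N\to\int z\psi^2\,dz,\qquad \int b^2\,d\nu_N\to v^2\int(\psi')^2\,dz .
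\end{equation}
Also by \eqref{eq:moment}, the blocks with $\rho(z_t)\le2\eta$ have frequency $O(\eta^{52})=O(\eps^5)$.

\textbf{Step 5: Costs.}
We first need a crude bound on $A$ that also holds outside $G_t$. Consider any interval of length $N$, and condition on the past. With probability at least $c$, sensor 1 has a bounded number of events in it, separated by more than $D$ from each other and from the endpoints, the last of which opens a session with $Z\ge1$. This holds because $Q$ has one recurrent class and $R>0$. A scheduled update follows within $2\tau$. Hence $A/N$ has a uniformly exponential tail, and $G_t^c$ is negligible in all the costs below.

On $G_t$, idleness and unscheduled updates occur only in blocks with $\rho(z_t)\le2\eta$. So unscheduled updates have rate $O(\eps^5)$. The protocol has $\Gamma=0$, and therefore Lemma~\ref{lem:ledger}, \eqref{eq:lag} and \eqref{eq:limits} give the bound on $\delta$.

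Finally, let $\tau+u_k$ be the delay announced for cycle $k$. Then
\[
\tfrac12(X_k-\tau)^2=\tfrac12u_k^2+\int_{\text{idle part of cycle }k}(A(t)-\tau)\,dt .
\]
The integrals contribute $O(\Lambda\eps^5)$ per unit time. By Step 3, the first terms contribute $\frac12R\tau^4\eps^2(\int b^2d\nu_N+o(1))$. The bound now follows from \eqref{eq:limits}.
\end{proof}

\section*{Appendix E: Proofs of Theorems~\ref{th:general}, \ref{th:sharp} and \ref{th:tradeoff}}

Let $\varphi$ be $\Ai(z-a_1)$, normalized in $L^2(0,\infty)$. It satisfies $-\varphi''+z\varphi=a_1\varphi$ and $\varphi(0)=0$. Multiplying by $\varphi$ and by $z\varphi'$, and integrating, gives $\int(\varphi')^2=a_1/3$ and $\int z\varphi^2=2a_1/3$.

Any dilation of $\varphi$ can be approximated by profiles in these two integrals. To see this, cut it off smoothly near $0$ and near infinity, add a small multiple of $(z(M-z))^{50}$, and normalize. So for every $L>0$, profiles come arbitrarily close to
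\begin{equation}\label{eq:dilate}
\int(\psi')^2\,dz=\frac{a_1}{3L^2},\qquad \int z\psi^2\,dz=\frac{2a_1L}{3}.
\end{equation}
We also note that
\begin{equation}\label{eq:kappa}
\kappa(k\tau^2/2)=\frac\tau2\,a_1(k\gamma)^{2/3}\qquad\text{for }k>0 .
\end{equation}

\textbf{Upper bound on the age.} Unscheduled updates can only lower the age. By \eqref{eq:age}, Lemma~\ref{lem:protocol} and \eqref{eq:dilate}, the coefficient of $\eps^2$ in $\bar\Delta$ can be bounded by a number arbitrarily close to
\[
\inf_{L>0}\Big(\frac{\alpha a_1}{3L^2}+\frac{\tau^2w}{2}\cdot\frac{2a_1L}{3}\Big)=\kappa(\tau^2/2).
\]
Letting the profile vary slowly with $N$ and using \eqref{eq:kappa} gives the upper bound in Theorem~\ref{th:general}.

\textbf{Lower bounds on the age.} Given any policy, construct a second one that simulates it but discards each sample on delivery or at age $2\tau$. Later transmissions of that sample are only simulated. The second policy always has at least as much energy as the first, so it is admissible, and it has window $2\tau$.

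If $\Delta(t)<2\tau$ under the first policy, then the freshest delivered sample was also delivered under the second. Hence $\Delta\ge\min(A,2\tau)$, where $A$ belongs to the second policy. Since
\[
\int_0^X\min(u,2\tau)\,du=\tau X-\tau^2/2+d(X),
\]
we obtain $\av{\Delta}\ge\tau/2+\tau^2\delta/2+J$. Lemma~\ref{lem:converse}, with $\lambda=\tau^2/2$, gives the lower bounds in Theorems~\ref{th:general} and~\ref{th:sharp}.

\textbf{The tradeoff.} Suppose that \eqref{eq:req} holds for infinitely many $N$. Along these $N$, we have $\delta\le Rc_1\eps^2$ and $J\le(\tau/2)(c_2+o(1))\eps^2$. Lemma~\ref{lem:converse} and \eqref{eq:kappa} give $kc_1+c_2\ge a_1(k\gamma)^{2/3}$ for every $k>0$. Optimizing over $k$ yields $c_1^2c_2\ge\frac4{27}a_1^3\gamma^2$.

Conversely, an unscheduled update raises $\sum_k(X_k-\tau)^2$ by at most $\tau^2$, and it can only lower $\bar X$. By Lemma~\ref{lem:protocol}, the protocol meets \eqref{eq:req} for large $N$ whenever
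\[
c_1>\tau w\int z\psi^2\,dz,\qquad c_2>\tau^2v^2\int(\psi')^2\,dz .
\]
By \eqref{eq:dilate}, such a profile exists if $c_1^2c_2>\frac4{27}a_1^3\gamma^2$.

\section*{Appendix F: Proofs of the Corollaries}

We omit $e$ from the notation, since $h$ does not depend on it.

\textbf{Corollary~\ref{cor:poisson}.} Take $R=1/\tau$ as stated, and set
\[
h(x,0)=Rx,\qquad h(x,1)=Rx+R\Es\,\frac{1-q^{\lfloor x/\Et\rfloor}}{1-q^m}.
\]
The identity $R\Es/(1-q^m)=1-R\Et/(1-q)$ shows that transmitting has value $h(x,1)$ for $x\ge\Et$. This is strictly more than the value of dropping. For $x<B$, waiting has value $Rx$, and sensing has strictly smaller value because $\lfloor(x-\Es)/\Et\rfloor<m$. At $x=B$, sensing has value $RB$ and waiting has value $RB-R$.

So \eqref{eq:dp} holds with unique maximizers. Every resting state leads to $B-1$, so $Q$ has one recurrent class. Since $Z\in\{0,1\}$, we have $v=R$. At a full battery, $g=R$ and $y=1-q^m$. Hence $\gamma=1/(1-q^m)$.

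\textbf{Corollary~\ref{cor:oneshot}.} Let $T_x$ be the expected number of events needed to fill the battery from level $x$. It is strictly decreasing in $x$, because packets of one quantum have positive probability. Take $R=(1-q)/T_0$ and $h(x,0)=-RT_x$, and define $h(x,1)$ recursively by the second line of \eqref{eq:dp}.

For $x\ge\Et$, transmitting has value at least $1-q-RT_{x-\Et}$. This is nonnegative, and positive if $x>\Et$. Dropping has value $-RT_x$, which is nonpositive, and negative if $x<B$. So transmitting is strictly better, and $h(\Et,1)=0$.

For $x<B$, waiting has value $-RT_x$, while sensing, if affordable, has the smaller value $-RT_{x-\Es}$. At $x=B$, sensing has value $0$ and waiting has value $-R$. So \eqref{eq:dp} holds with unique maximizers. A run of unit packets leads from every resting state to the same empty state, so $Q$ has one recurrent class. As before, $v=R$ and $w=R/(1-q)$, which gives $\gamma=1/(1-q)$.

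\section*{Appendix G: Proof of Theorem~\ref{th:free}}

Let $R=1-q$. The update rate is at most $R$, so \eqref{eq:age} gives the lower bound.

For the upper bound we use a centralized policy. Let $\vartheta=(\log N)^2/N$, and let $K=\sum_ix_i$ be the total stored energy. The policy disregards the initial energy and all quanta that arrive while $K\ge N/4$. After each update, it pauses for time $\tau(1+\vartheta)$ if $K<N/8$, and for time $\tau(1-\vartheta)$ otherwise. A fullest sensor then senses and transmits. This is repeated until a success occurs, waiting for energy when $K=0$. The number $G$ of attempts in a cycle is geometric with mean $\tau$.

\textbf{Overflow.} Let $Y=\sum_i(x_i-1)^+$. During a pause, $Y$ grows with intensity at most $1/4$. Each attempt lowers $Y$ if it is positive, and $Y=0$ while the network waits for energy. So at the ends of cycles, $Y$ is dominated by a reflected random walk with steps $\mathrm{Poisson}(\tau/2)-G$. These steps have negative mean and exponential tails.

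Take $L=C_0\log N$ with $C_0$ large, and consider any cycle. Outside an event of probability $N^{-20}$, we have $Y\le L$ during this cycle and the preceding $L$ cycles, and $Y$ vanishes during one of the preceding ones.

Since $B\ge3$, a battery can be full only if a sensor holding at least two quanta has received another since $Y$ last vanished. Such arrivals have intensity at most $Y/N$. Hence a full battery is present in the given cycle with probability $O(L^2/N)$. Overflow requires a full battery and has intensity at most $Y/N$. So the expected overflow per cycle is $O(L^3/N^2)$.

\textbf{The total energy.} While $Y\le L$, overflow has intensity at most $\vartheta/4$. Exclude an event of probability $O(N^{-20})$, on which $Y$ exceeds $L$ in the cycle, or $G$ or the number of arrivals exceeds $N/16$. If the cycle starts with $K<N/8$, the increment of $K$ then dominates $\mathrm{Poisson}(\tau(1+\vartheta/2))-G$. Otherwise it is dominated by $\mathrm{Poisson}(\tau(1-\vartheta))-G$.

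For a small fixed $c$, let $V_k$ be the value of either $e^{-c\vartheta K}$ or $e^{c\vartheta(K-N/4)}$ after the $k$th update. Both are bounded. If the cycle starts on the side of $N/8$ where $V$ is small, then $V_{k+1}\le e^{-c\vartheta N/16}$ off the excluded event. On the other side, we expand the moment generating function of the increment. Together these give
\[
\E V_{k+1}\le(1-c'\vartheta^2)\E V_k+O(N^{-20})
\]
for some $c'>0$. Hence $\limsup_k\E V_k=O(N^{-18})$.

A cycle in which the network waits for energy ends with $K=0$. A cycle in which a quantum is disregarded reaches $K\ge N/4$. By Markov's inequality, both types have long-run probability $O(N^{-18})$. Cycle lengths and arrival counts have bounded moments of all orders, so these cycles are negligible.

Consequently $\delta=O(L^3/N^2)$ and $\cy{(X_k-\tau)^2}=O(\vartheta^2)$. All update ages are zero, and \eqref{eq:age} completes the proof.

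\begin{thebibliography}{20}
\bibitem{Liu} W. Liu, X. Zhou, S. Durrani, H. Mehrpouyan, and S. D. Blostein, ``Energy harvesting wireless sensor networks: Delay analysis considering energy costs of sensing and transmission,'' \emph{IEEE Trans. Wireless Commun.}, 2016, arXiv:1509.06089.
\bibitem{Kaul} S. Kaul, R. Yates, and M. Gruteser, ``Real-time status: How often should one update?'' in \emph{Proc. IEEE INFOCOM}, 2012.
\bibitem{Yates} R. D. Yates, ``Lazy is timely: Status updates by an energy harvesting source,'' in \emph{Proc. IEEE ISIT}, 2015.
\bibitem{Wu} X. Wu, J. Yang, and J. Wu, ``Optimal status update for age of information minimization with an energy harvesting source,'' \emph{IEEE Trans. Green Commun. Netw.}, 2018.
\bibitem{Feng} S. Feng and J. Yang, ``Age of information minimization for an energy harvesting source with updating erasures: Without and with feedback,'' \emph{IEEE Trans. Commun.}, 2021.
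\bibitem{Arafa} A. Arafa, J. Yang, S. Ulukus, and H. V. Poor, ``Age-minimal transmission for energy harvesting sensors with finite batteries: Online policies,'' \emph{IEEE Trans. Inf. Theory}, 2020.
\bibitem{Bacinoglu} B. T. Bacinoglu, Y. Sun, E. Uysal, and V. Mutlu, ``Optimal status updating with a finite-battery energy harvesting source,'' \emph{J. Commun. Netw.}, 2019.
\bibitem{Gong} J. Gong, J. Zhu, X. Chen, and X. Ma, ``Sleep, sense or transmit: Energy-age tradeoff for status update with two-threshold optimal policy,'' \emph{IEEE Trans. Wireless Commun.}, 2022.
\bibitem{Banerjee} S. Banerjee and S. Ulukus, ``Fundamental tradeoffs in sampling, transmission and information freshness: Instantaneous feedback,'' arXiv:2611.21547, 2026.
\bibitem{Hatami} M. Hatami, M. Leinonen, Z. Chen, N. Pappas, and M. Codreanu, ``On-demand AoI minimization in resource-constrained cache-enabled IoT networks with energy harvesting sensors,'' \emph{IEEE Trans. Commun.}, 2022.
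\bibitem{Ngo} K.-H. Ngo, G. Durisi, A. Graell i Amat, A. Munari, and F. L\'azaro, ``Age of information in slotted ALOHA with energy harvesting,'' arXiv:2310.00348, 2023.
\bibitem{Kar} K. Kar, A. Krishnamurthy, and N. Jaggi, ``Dynamic node activation in networks of rechargeable sensors,'' \emph{IEEE/ACM Trans. Netw.}, vol.~14, no.~1, pp.~15--26, 2006.
\bibitem{Xu} C. Xu \emph{et al.}, ``Optimal status updates for minimizing age of correlated information in IoT networks with energy harvesting sensors,'' arXiv:2310.19216, 2023.
\bibitem{Berry} R. A. Berry and R. G. Gallager, ``Communication over fading channels with delay constraints,'' \emph{IEEE Trans. Inf. Theory}, 2002.
\bibitem{Kim} J. Kim and R. S. Randhawa, ``The value of dynamic pricing in large queueing systems,'' \emph{Oper. Res.}, 2018.
\bibitem{Qu} T. Qu and S. M. Varma, ``Efficiency-reward trade-off in queues with dynamic arrivals,'' arXiv:2602.00351, 2026.
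\bibitem{Holland} C. J. Holland, ``A new energy characterization of the smallest eigenvalue of the Schr\"odinger equation,'' \emph{Comm. Pure Appl. Math.}, 1977.
\bibitem{Harrison} J. M. Harrison and M. J. L\'opez, ``Heavy traffic resource pooling in parallel-server systems,'' \emph{Queueing Syst.}, 1999.
\bibitem{Molle} M. L. Molle and L. Kleinrock, ``Virtual time CSMA: Why two clocks are better than one,'' \emph{IEEE Trans. Commun.}, 1985.
\bibitem{Bletsas} A. Bletsas, A. Khisti, D. P. Reed, and A. Lippman, ``A simple cooperative diversity method based on network path selection,'' \emph{IEEE J. Sel. Areas Commun.}, 2006.
\end{thebibliography}
\end{document}
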